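\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\del}{\partial}
\newcommand{\hpi}{\hat\pi}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[An elementary proof of Gadgil's theorem]{An elementary proof that the Goldman bracket characterizes homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gadgil proved that the Goldman bracket detects which homotopy equivalences of compact oriented surfaces with boundary come from orientation-preserving homeomorphisms. We derive this directly from the definition of the bracket, using reduced words in a free group.
\\

Gadgil a d\'emontr\'e que le crochet de Goldman d\'etecte les \'equivalences d'homotopie de surfaces compactes orient\'ees \`a bord qui proviennent d'hom\'eomorphismes pr\'eservant l'orientation. Nous d\'eduisons ce r\'esultat de la seule d\'efinition du crochet, \`a l'aide des mots r\'eduits d'un groupe libre.
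\end{abstract}

\maketitle

\section{Introduction}

The homotopy type of a compact, connected surface with boundary records only its Euler characteristic, so some further structure is needed to recognize homeomorphisms among homotopy equivalences. Gadgil showed that the \emph{Goldman bracket} suffices. This is a Lie bracket on $\Z[\hpi(\Sigma)]$, the free abelian group on the free homotopy classes of loops in an oriented surface $\Sigma$.

\begin{theorem}[Gadgil~\cite{Ga}]\label{main}
Let $\Sigma_1$ and $\Sigma_2$ be compact, connected, oriented surfaces with non-empty boundary, and let $f\co\Sigma_1\to\Sigma_2$ be a homotopy equivalence. Then $f$ is homotopic to an orientation-preserving homeomorphism if and only if
\begin{equation}\label{preserve}
[f_*(\xi),f_*(\eta)]=f_*([\xi,\eta])\qquad\text{for all }\xi,\eta\in\Z[\hpi(\Sigma_1)].
\end{equation}
\end{theorem}

The condition on orientations is implicit in~\cite{Ga}, and explicit in the non-compact version~\cite{DGN}. Reversing the orientation of $\Sigma_2$ shows that orientation-reversing homeomorphisms are characterized by Equation~\ref{preserve} with a minus sign.

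The proof in~\cite{Ga} recognizes the boundary curves as the central classes. It rests on three outside results: Goldman's theorem that the bracket with a simple curve vanishes only for curves that can be made disjoint from it (proved with earthquakes in~\cite{Gol}, and topologically in~\cite{Ch}), the existence of filling simple curves, and a theorem of Nielsen. Moreover, simple curves do not fill the three-holed sphere. That case can be supplied by the non-cancellation theorems of Chas and Gadgil~\cite{CG} or of Wakuda~\cite{Wak}, which analyse piecewise geodesics in the hyperbolic plane.

In this note we keep Gadgil's plan but assume none of these results. The point is that a non-peripheral curve is always crossed by \emph{a member $y$ of a free basis}, given by a word of one or two letters. The curve $y$ need not be simple. However, once $y$ is treated as a letter, conjugacy of words containing a high power of $y$ can be decided by inspection. The homeomorphism is then obtained by counting the edges of a graph.

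The use of powers to prevent cancellation comes from~\cite{CK} and~\cite{CG}. The whole center of the Lie algebra was determined by Kabiraj~\cite{Ka} and, for the three-holed sphere, by Wakuda~\cite{Wak}, who uses powers of a figure eight. So in Lemma~\ref{central} only the proof is new. Lemma~\ref{fold} is the case of Nielsen's theorem that we need (compare~\cite[Lemma~1.4.3]{Wal}). We prove it by the familiar device of performing Stallings folds~\cite{St} inside a surface, as in~\cite{BH}.

\section{Preliminaries}

Let $\Sigma$ be a compact, connected, oriented surface with non-empty boundary. Its fundamental group $\pi$ is free, say of rank $n$. We write $\cl{x}\in\hpi(\Sigma)$ for the class of a loop or of an element $x\in\pi$.

\subsection{The Goldman bracket}
If the oriented closed curves $\alpha$ and $\beta$ meet only in transverse double points, then
\begin{equation}\label{bracket}
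[\cl{\beta},\cl{\alpha}]=\sum_{p\in\beta\cap\alpha}\varepsilon_p\,\cl{\beta_p\alpha_p}.
\end{equation}
Here $\varepsilon_p$ is the sign with which $\beta$ meets $\alpha$ at $p$, and $\beta_p$, $\alpha_p$ are the two curves based at $p$. All we take from~\cite{Gol} is that this definition does not depend on the representatives.

\subsection{Spines and peripheral classes}\label{spines}
A \emph{spine} is a finite graph $\Gamma$ in the interior of $\Sigma$ that has $\Sigma$ as a regular neighbourhood. Thus $\Sigma$ is the mapping cylinder of a map $\del\Sigma\to\Gamma$ taking each boundary component to a closed edge path. These paths, considered up to starting point and direction, are the \emph{boundary cycles}. Together they run twice along each edge, and once through each \emph{corner} between consecutive half-edges at a vertex.

As $\Sigma$ is a disc with $n$ bands, it has a spine $R$ with one vertex and $n$ edges, called a \emph{rose}. The $2n$ oriented edges of $R$ are the \emph{letters}. They form a basis of $\pi$ together with its inverses. Each non-trivial class is spelled by a cyclically reduced word, unique up to cyclic permutation.

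We call a non-trivial class, or an element representing it, \emph{primitive} if it is not a proper power, and \emph{peripheral} if it is represented by a loop in $\del\Sigma$. Suppose $n\geq2$. The boundary cycles of $R$ are then cyclically reduced, and different corners lie between different pairs of half-edges. So no boundary cycle is a proper power and no two coincide. Hence the boundary components, each with its two orientations, represent distinct classes, and these are exactly the primitive peripheral classes.

\subsection{Axes}
The rose lifts to a tree $T$ in the universal cover $\widetilde\Sigma$, with one edge leaving each vertex for each letter. Every $x\neq1$ in $\pi$ translates along a unique line $L_x\subset T$, its \emph{axis}, which separates $\widetilde\Sigma$ into two sides. A \emph{branch} of $L_x$ is an edge of $T$ with exactly one endpoint on $L_x$. A line in $T$ \emph{crosses} $L_x$ if it contains a branch on each side. Its two ends then diverge from $L_x$ on opposite sides.

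\section{Proof of Theorem~\ref{main}}

Orientation-preserving homeomorphisms preserve the sum in Equation~\ref{bracket}, and $f_*$ depends only on the homotopy class of $f$. This gives one implication.

For the converse, let $n$ be the common rank of the two fundamental groups. If $n\leq1$, both surfaces are discs or both are annuli. Every homotopy equivalence is then homotopic to an orientation-preserving homeomorphism: on $S^1\times[0,1]$, use the identity or $(z,t)\mapsto(\bar z,1-t)$. From now on all surfaces have $n\geq2$.

\begin{lemma}\label{cross}
If $x\neq1$ is not peripheral, then $L_x$ is crossed by the axis of an element $y$ that belongs to a free basis of $\pi$.
\end{lemma}
\begin{proof}
Call a line in $T$ \emph{alternating} if it reads $\cdots stst\cdots$ for letters $s$ and $t\neq s^{-1}$. Such a line is the axis of a conjugate of $st$, or of $s$ if $s=t$. In either case this element belongs to a free basis. So suppose that no alternating line crosses $L_x$.

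Two branches at the same vertex lie on an alternating line, and hence on the same side. Next, let $r,s,r'$ be the letters on three consecutive edges of $L_x$. As $2n\geq4$, there is a letter $t\notin\{r,r',s^{-1}\}$. The line $\cdots tst\cdots$ through the middle edge contains a branch at each end of that edge, so the branches at adjacent vertices also lie on the same side. Thus one side of $L_x$ has no branches at all. This means that $L_x$ follows a boundary cycle, so $x$ is peripheral.
\end{proof}

\begin{lemma}\label{words}
Let $y$ belong to a free basis of $\pi$, and let $u,v\in\pi$. For all large $N$, we have $\cl{y^Nu}=\cl{y^Nv}$ if and only if $u$ and $v$ are conjugate by a power of $y$.
\end{lemma}
\begin{proof}
Neither condition changes when $u$ or $v$ is conjugated by a power of $y$. So we may assume that $u=y^iu'$ and $v=y^jv'$, where $u'$ and $v'$ are reduced words in this basis, possibly empty, that neither begin nor end with $y^{\pm1}$. For large $N$, the words $y^{N+i}u'$ and $y^{N+j}v'$ are cyclically reduced, and each begins with its unique longest run of $y$'s. If they are cyclic permutations of each other, they are therefore equal, and $u=v$. The converse is clear.
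\end{proof}

\begin{lemma}\label{central}
If $x$ is primitive and not peripheral, then $\cl{x}$ is not central.
\end{lemma}
\begin{proof}
Take $y$ as in Lemma~\ref{cross}. Represent $\cl{x}$ and $\cl{y}$ by curves $\alpha$ and $\beta$ in general position, and let $\tilde\alpha,\tilde\beta\co\R\to\widetilde\Sigma$ be their lifts that are translated by $x$ and $y$. Each $p\in\beta\cap\alpha$ lifts to a point of $\tilde\beta\cap g_p\tilde\alpha$ for some $g_p\in\pi$, and we take $g_p=1$ whenever possible. A curve running $N$ times alongside $\beta$ meets $\alpha$ in $N$ points near each $p$, so Equation~\ref{bracket} gives
\[
[\cl{y^N},\cl{x}]=N\sum_{p\in\beta\cap\alpha}\varepsilon_p\,\cl{y^Ng_pxg_p^{-1}}.
\]
We show that for large $N$ the coefficient of $\cl{y^Nx}$ is $\pm N$.

By Lemma~\ref{words}, the point $p$ contributes to this coefficient exactly when $y^{-k}g_p$ commutes with $x$ for some $k$. As $x$ is primitive, this says that $g_p=y^kx^l$ for some $k$ and $l$, that is, that $p$ lifts to a point of $\tilde\beta\cap\tilde\alpha$. Such a lift is unique: two of them would differ by a common power of $x$ and $y$, and these elements have different axes. So the coefficient is $N$ times the algebraic intersection number of $\tilde\beta$ and $\tilde\alpha$. This number is $\pm1$, because $L_y$ crosses $L_x$, and $\tilde\beta$ and $\tilde\alpha$ are carried to these lines by homotopies that move points a bounded distance.
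\end{proof}

\begin{lemma}\label{fold}
Suppose that a homotopy equivalence $f\co\Sigma_1\to\Sigma_2$ takes the components of $\del\Sigma_1$, up to homotopy and direction, to distinct components of $\del\Sigma_2$. Then $f$ is homotopic to a homeomorphism.
\end{lemma}
\begin{proof}
Fix a rose $R\subset\Sigma_2$. Consider spines $\Gamma\subset\Sigma_1$ together with maps $\varphi\co\Gamma\to R$ that are homotopic in $\Sigma_2$ to $f|_\Gamma$ and send each edge once along an edge. Such pairs exist: take a rose in $\Sigma_1$ and subdivide its edges according to the words that spell their images. Choose a pair for which the number $E$ of edges of $\Gamma$ is least.

We claim that $\varphi$ maps each boundary cycle to a cyclically reduced word. Otherwise, consecutive edges $e,e'$ of a boundary cycle map to inverse letters. If $e'$ is $e$ reversed, then $e$ ends at a vertex of valence one and can be deleted. If not, slide $e'$ along $e$, that is, replace $e'$ by an edge $d$ running alongside the path $ee'$. This gives a new spine, on which we may take $\varphi$ to be constant on $d$ and unchanged elsewhere. As $f$ is injective on $\pi_1$, the edge $d$ is not a loop, so it can be contracted. In both cases $E$ decreases, which proves the claim.

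By the hypothesis and the uniqueness of cyclically reduced words, $\varphi$ maps the boundary cycles of $\Gamma$ to distinct boundary cycles of $R$. Comparing total lengths gives $2E\leq2n$. Since $\Gamma$ has rank $n$, it follows that $E=n$, that $\Gamma$ is a rose, and that every boundary cycle of $R$ occurs. The map $\varphi$ is onto, being onto on $\pi_1$, so it is an isomorphism of graphs. As it matches the boundary cycles, it extends to a homeomorphism $h\co\Sigma_1\to\Sigma_2$ of the mapping cylinders. The maps $h$ and $f$ are homotopic on the spine $\Gamma$, and hence on $\Sigma_1$.
\end{proof}

Now let $f$ satisfy Equation~\ref{preserve}. Then $f_*$ is an isomorphism of Lie algebras induced by an isomorphism of groups, so it preserves both central classes and primitive classes. A component of $\del\Sigma_1$ is primitive, and it is central because every loop can be pushed off it. By Lemma~\ref{central}, its image is a primitive peripheral class. By Section~\ref{spines} and the injectivity of $f_*$, different components of $\del\Sigma_1$ thus go to different components of $\del\Sigma_2$. Lemma~\ref{fold} gives a homeomorphism $h$ homotopic to $f$.

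If $h$ reversed orientation, Equation~\ref{preserve} would also hold with a minus sign, and the bracket would vanish identically. This contradicts Lemma~\ref{central}: for distinct members $a,b$ of a basis, the infinitely many classes $\cl{a^kb}$ are primitive, and only finitely many of them are peripheral. So $h$ preserves orientation, and Theorem~\ref{main} follows.\qed

\end{document}
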